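# A Short Proof of the Efficient Approximation of Channel Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sutter, Sutter, Mohajerin Esfahani and Lygeros showed that the capacity of a discrete memoryless channel with $N$ inputs, $M$ outputs and transition probabilities at least $\gamma>0$ can be enclosed to within $\varepsilon$ in $O(M\log(\gamma^{-1})\sqrt{\log N}/\varepsilon)$ iterations, also under input cost constraints. Their proof combines strong duality, a bound on the dual optimizers, smoothing and an accelerated gradient method. We show that none of these is needed. A telescoping sum proves that plain averaging of best responses attains their error bound, and does so without the factor $\sqrt{\log N}$. The same proof covers continuous input alphabets. We also give a short self-contained proof of the bound for their original iterates.

## I. Introduction

Let $W$ be a discrete memoryless channel (DMC) with $N\ge2$ input letters and $M\ge2$ output letters. Write $I(p,W)$ for the mutual information between input and output when the input has law $p$. By Shannon's coding theorem [2], the capacity is

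$$C_P(W)=\max_{p\in P}I(p,W).\tag{1}$$

Here $P$ is the simplex $\Delta_N$ if the input is unconstrained, and $P=\{p\in\Delta_N:s^\top p\le S\}$ if letter $i$ costs $s_i$ and the budget is $S$. Closed forms are rare. One therefore wants an iteration that encloses (1) between two computable numbers, and a bound on how fast the enclosure shrinks.

*Previous Work and Contributions.*— The Blahut–Arimoto algorithm [3, 4] has error $O(\log N/n)$ after $n$ iterations when the input is unconstrained. Mirror-descent and saddle-point methods for constrained problems are studied in [5, 6].

Sutter, Sutter, Mohajerin Esfahani and Lygeros [1] work with a dual function $F+G$, recalled below, whose values are upper bounds on (1). Their main result [1, Theorem II.9] is that $n$ iterations produce a feasible $\hat p$ and a dual vector $\hat\lambda$ with

$$0\le F(\hat\lambda)+G(\hat\lambda)-I(\hat p,W)\le\frac{4\sqrt{D_1D_2}}{n+1}+\frac{4D_1}{(n+1)^2},\tag{2}$$

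where $\gamma$ is the smallest transition probability and

$$R:=M\big(\log\gamma^{-1}\vee\log e\big),\qquad D_1:=\tfrac12R^2,\qquad D_2:=\log N.$$

Their proof establishes strong duality, confines the dual optimizers to a ball by an exact-penalty argument, smooths $G$, and invokes Nesterov's primal–dual theorem for his accelerated method [7]. The quantum extension [8] follows the same route.

Theorem II.3 below obtains (2), and a sharper bound, from a simpler iteration. Its proof uses the non-negativity of relative entropy and one observation: *an averaging step cannot decrease any output probability by much, so the largest increase of a log-probability is controlled by the change in the sum of all log-probabilities.* These changes telescope.

The theorem in [1] also names particular iterates. Theorem II.7 proves (2) for exactly those. The momentum induction in that proof is Nesterov's, but strong duality and the bound on dual optimizers again disappear. No result of [1] or [7] is invoked anywhere.

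The iteration in Theorem II.3 is the Frank–Wolfe method [9]. Related ascent schemes for capacity appear in [10, 11]. The usual analysis of the method [12] goes through a curvature constant, which here can be of order $1/\gamma$ and so does not give (2). Affine-invariant analyses and logarithmic barriers are treated in [13, 14]. The first step of our proof is the "be the leader" argument [15], which was connected with Frank–Wolfe in [16]. The potential in the second step is a relative of the log-determinant potentials of online learning [17]. We have not found the resulting capacity bound in the literature.

*Structure.*— Section II treats finite alphabets and contains the whole proof of the main result. Section III passes to continuous inputs, and Section IV concludes. The proofs concerning the original iterates are in the appendix.

*Notation.*— We write $\log$ for the base-2 logarithm and $\ln$ for the natural one. Logarithms and inequalities of vectors are understood entrywise, $\mathbf 1$ is the all-ones vector, and $\|\cdot\|$ is the Euclidean norm. Maximum and minimum are $\vee$ and $\wedge$. Entropy and relative entropy are $H$ and $D(\cdot\|\cdot)$. The channel matrix $\mathsf W\in\mathbb R^{N\times M}$ has entries $W(j|i)$, and $r_i\ge0$ is the entropy of its $i$-th row. Thus

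$$I(p):=I(p,W)=H(\mathsf W^\top p)-r^\top p.$$

## II. Discrete Memoryless Channel

Let $P\subseteq\Delta_N$ be any nonempty compact convex set. This allows any number of cost constraints, written as equalities or inequalities. We make the same assumption as [1].

**Assumption II.1.** $\gamma:=\min_{i,j}\mathsf W_{ij}>0$.

Since the rows of $\mathsf W$ sum to one, $\gamma\le1/M$.

### A. Preliminaries

For $p\in P$ and $\lambda\in\mathbb R^M$ define

$$\Lambda(p,\lambda):=p^\top(\mathsf W\lambda-r),\qquad G(\lambda):=\max_{p\in P}\Lambda(p,\lambda),\qquad F(\lambda):=\log\sum_{j=1}^M2^{-\lambda_j}.$$

The functions $F$ and $G$ are those of [1]. The next lemma is a form of Topsøe's identity [18].

**Lemma II.2.** *For all $p\in P$ and $\lambda\in\mathbb R^M$ we have $I(p)\le F(\lambda)+\Lambda(p,\lambda)$. For $\lambda=-\log(\mathsf W^\top p)$, equality holds and $F(\lambda)=0$.*

*Proof.* Let $q_\lambda\in\Delta_M$ have entries $2^{-\lambda_j-F(\lambda)}$. For every $q\in\Delta_M$,

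$$H(q)-\lambda^\top q=F(\lambda)-D(q\|q_\lambda).\tag{3}$$

Taking $q=\mathsf W^\top p$ gives $F(\lambda)+\Lambda(p,\lambda)-I(p)=D(q\|q_\lambda)\ge0$. If $\lambda=-\log q$, then $F(\lambda)=0$ and $q_\lambda=q$. ∎

In particular, every pair $(p,\lambda)$ gives an enclosure $I(p)\le C_P(W)\le F(\lambda)+G(\lambda)$.

### B. Capacity Approximation Scheme

> **Algorithm A: Averaged best responses**
>
> Take any $p_0\in P$. For $k\ge0$:
>
> **Step 1:** $\lambda_k=-\log(\mathsf W^\top p_k)$.
>
> **Step 2:** Choose $v_k\in P$ with $\Lambda(v_k,\lambda_k)=G(\lambda_k)$.
>
> **Step 3:** $p_{k+1}=\frac{k+1}{k+3}\,p_k+\frac2{k+3}\,v_k$.

**Theorem II.3.** *Under Assumption II.1, let $K:=(M-1)\log\frac9{M\gamma}$. For $n\ge0$, put $\hat p:=p_n$ and let $\hat\lambda$ minimize $G$ among $\lambda_0,\dots,\lambda_n$. Then*

$$0\le F(\hat\lambda)+G(\hat\lambda)-I(\hat p)\le\frac{2K}{n+1}\le\frac{4\sqrt{D_1D_2}}{n+1}.\tag{4}$$

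*In particular (2) holds, and $\lfloor2K/\varepsilon\rfloor\le4\sqrt{D_1D_2}/\varepsilon$ iterations give an $\varepsilon$-solution.*

*Proof.* The first inequality is Lemma II.2. Put

$$e_k:=G(\hat\lambda)-I(p_k),\qquad A_k:=\tfrac12(k+1)(k+2),\qquad w_k:=\mathsf W^\top v_k\in\Delta_M.$$

All $F(\lambda_k)$ vanish, so the gap in (4) is $e_n$.

*One iteration.* Step 3 says that $A_{k+1}p_{k+1}=A_kp_k+(k+2)v_k$. Using both parts of Lemma II.2 and then Step 2,

$$\begin{aligned}A_{k+1}I(p_{k+1})&=A_k\Lambda(p_k,\lambda_{k+1})+(k+2)\Lambda(v_k,\lambda_{k+1})\\&\ge A_kI(p_k)+(k+2)\big[G(\lambda_k)-w_k^\top(\lambda_k-\lambda_{k+1})\big].\end{aligned}$$

Since $G(\lambda_k)\ge G(\hat\lambda)$ for $k\le n$, this gives

$$A_{k+1}e_{k+1}\le A_ke_k+(k+2)\,w_k^\top(\lambda_k-\lambda_{k+1}).\tag{5}$$

*The potential.* Let $B_k:=\mathbf 1^\top\lambda_k-M\log M$. The entries of $\mathsf W^\top p_k$ sum to one, all are at least $\gamma$, and one is at least $1/M$. With the inequality of arithmetic and geometric means for the lower bound, this gives

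$$0\le B_k\le B:=(M-1)\log\tfrac1{M\gamma}.$$

Let $d_k:=\log\frac{k+3}{k+1}$. As $p_{k+1}\ge\frac{k+1}{k+3}p_k$, the vector $\lambda_k-\lambda_{k+1}+d_k\mathbf 1$ is non-negative. Its average under $w_k$ is therefore at most the sum of its entries, that is,

$$w_k^\top(\lambda_k-\lambda_{k+1})\le B_k-B_{k+1}+(M-1)d_k.\tag{6}$$

*Summation.* We have $(k+2)d_k\le2d_0=\log9$, because $t\ln\frac{t+1}{t-1}=\sum_{m\ge0}\frac{2t^{-2m}}{2m+1}$ decreases for $t>1$. For $n\ge1$,

$$\sum_{k=0}^{n-1}(k+2)(B_k-B_{k+1})=B_0+\sum_{k=0}^{n-1}B_k-(n+1)B_n\le(n+1)B.$$

Also $e_0\le G(\lambda_0)\le\log\gamma^{-1}\le K$, the last step because $M\le9^{M-1}$. Insert (6) into (5) and sum. Since $K=B+(M-1)\log9$,

$$A_ne_n\le K+(n+1)B+n(M-1)\log9\le(n+2)K.$$

This is the second inequality in (4).

*The constant.* With $c:=\ln9$ we have $\ln M+c/M\ge1+\ln c$ and $c-1-\ln c<0.411$. Hence

$$K\le M\log\tfrac1{M\gamma}+(M-1)\log9=M\log\gamma^{-1}+M\log e\,\Big(c-\frac cM-\ln M\Big)\le1.411R.$$

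So $K\le\sqrt2R\le2\sqrt{D_1D_2}$, as $D_2\ge1$. ∎

**Remark II.4 (Computational complexity).** Without constraints, $v_k$ is a point mass at a largest entry of $\mathsf W\lambda_k-r$. An iteration then costs $O(MN)$, and the total is $O(M^2N\log(\gamma^{-1})/\varepsilon)$. This is the complexity of [1] divided by $\sqrt{\log N}$. The Blahut–Arimoto bound remains the smaller one when $\log N$ is small compared with $K$. Algorithm A needs neither $\gamma$ nor $n$ in advance, and the gap in (4) can be monitored as a stopping criterion.

**Remark II.5 (Input cost constraints).** With one cost constraint, Step 2 is read off the upper convex hull of the points $(s_i,(\mathsf W\lambda_k-r)_i)$. Once the costs have been sorted, this takes $O(N)$ operations. No entropy maximization is required.

**Remark II.6 (Channels with zero entries).** The bound $2K/(n+1)$ uses only that $\mathsf W^\top p_k\ge\gamma\mathbf 1$ for $k\le n$. Since $p_k\ge p_0/A_k$, it holds for every channel with $\gamma$ replaced by $\gamma_0/A_n$, provided that $\gamma_0:=\min_j(\mathsf W^\top p_0)_j>0$.

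### C. The Smoothed Scheme

We now turn to the iterates of [1]. There $P$ is either $\Delta_N$ or the slice $\{p\in\Delta_N:s^\top p=S\}$. The slice is used when every unconstrained maximizer of $I$ costs more than $S$. This does not change the capacity: by concavity, moving a feasible $p$ towards such a maximizer until its cost is $S$ does not decrease $I$.

For $\nu>0$ and $x\in\mathbb R^M$, let $p_\nu(x)\in P$ be the Gibbs law

$$p_\nu(x)_i\ \propto\ 2^{(\mathsf Wx-r)_i/\nu+\mu s_i}.\tag{7}$$

Here $\mu=0$ if $P=\Delta_N$. Otherwise $\mu$ is chosen, by the intermediate value theorem, to make the cost equal to $S$. If $S$ is an extreme value of $s$, only the letters of cost $S$ are kept.

Let $Q:=\{\lambda:\|\lambda\|\le R\}$, let $\pi_Q$ be the projection onto $Q$, and put $L_\nu:=1+1/\nu$.

> **Algorithm B: Algorithm 1 of [1]**
>
> Take any $x_0\in Q$. For $k\ge0$:
>
> **Step 1:** $g_k=\mathsf W^\top p_\nu(x_k)-q_{x_k}$.
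>
> **Step 2:** $y_k=\pi_Q(x_k-g_k/L_\nu)$.
>
> **Step 3:** $z_k=\pi_Q\big(-\frac1{L_\nu}\sum_{i=0}^k\frac{i+1}2g_i\big)$.
>
> **Step 4:** $x_{k+1}=\frac2{k+3}z_k+\frac{k+1}{k+3}y_k$.

**Theorem II.7** ([1, Theorem II.9])**.** *Under Assumption II.1, run Algorithm B with $\nu=\frac2{n+1}\sqrt{D_1/D_2}$. Then (2) holds for*

$$\hat\lambda=y_n,\qquad\hat p=\sum_{k=0}^n\frac{2(k+1)}{(n+1)(n+2)}\,p_\nu(x_k).\tag{8}$$

*Consequently $4\sqrt{D_1D_2}/\varepsilon+2\sqrt{D_1/\varepsilon}$ iterations give an $\varepsilon$-solution.*

*Proof.* See Appendix A.1. ∎

## III. Channels with Continuous Input Alphabets

Let the input range over a compact set $\mathbb A\subset\mathbb R$. We keep $M$ output letters, as is the case in [1] once a countable output alphabet has been truncated. Assume that $s$ and all $W(j|\cdot)$ are continuous and that $W(j|x)\ge\gamma>0$. Sums over input letters now become integrals.

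**Theorem III.1.** *Let $P$ be the set of probability measures on $\mathbb A$ of cost at most $S$, and assume it is nonempty. Then Algorithm A satisfies*

$$0\le F(\hat\lambda)+G(\hat\lambda)-I(\hat p)\le\frac{2K}{n+1}.$$

*Proof.* The maximum in Step 2 is attained because $P$ is weakly compact. The proof of this bound in Theorem II.3 does not involve $N$ and applies unchanged. ∎

Thus $O(1/\varepsilon)$ iterations suffice, without Lipschitz assumptions. The count in [1, Theorem III.16] is $O(\varepsilon^{-1}\sqrt{\log\varepsilon^{-1}})$. Each of our iterations needs a maximization over $\mathbb A$, whereas each of theirs needs an integration.

Their statement for the smoothed iterates also has a short proof. Let $\mathbb A$ be an interval of length $\rho>0$, as the volume estimate in their proof implicitly requires. Let $s$ be $L_s$-Lipschitz, and suppose that

$$\|W(\cdot|x)-W(\cdot|x')\|\le\sqrt M\,L\,|x-x'|.$$

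This holds under the hypothesis of [1] that each untruncated transition probability is $L$-Lipschitz, because their truncation acts on differences as an orthogonal projection.

Let $P$ be the set of densities of cost exactly $S$, where $\sigma:=(S-\min s)\wedge(\max s-S)>0$. Define $G$ as a supremum, and read (7) as a density. With $\kappa:=L_s\rho/\sigma\ge2$, the constants of [1] are

$$L_f=LMR+LM\big|\log\gamma^{-1}-\log e\big|,\qquad T_1=L_f\rho(1+2\kappa),\qquad T_2=2\kappa\log(2\kappa).$$

**Theorem III.2** ([1, Theorem III.16])**.** *Let $\alpha:=2(T_1+T_2+1)$ and $0<\varepsilon<\alpha/4$. Run Algorithm B with*

$$\nu=\frac{\varepsilon/\alpha}{\log(\alpha/\varepsilon)},\qquad n\ge\frac1\varepsilon\sqrt{8D_1\alpha\big(\log(\alpha/\varepsilon)+\tfrac14\big)}.$$

*Then the pair (8) satisfies $0\le F(\hat\lambda)+G(\hat\lambda)-I(\hat p)\le\varepsilon$.*

*Proof.* See Appendix A.2. ∎

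## IV. Conclusion and Future Work

The error bound of [1] follows from two inequalities, (5) and (6), and a summation by parts. The argument never refers to the input alphabet, so cost constraints and continuous inputs need no separate analysis. For channels with zero entries, Remark II.6 loses a factor $\log n$. It would be interesting to know whether an equally short argument avoids this loss.

## Appendix A: Proofs

### 1. Proof of Theorem II.7

Let $d(p)\ge0$ be the relative entropy of $p$ with respect to the uniform input law. Put

$$G_\nu(\lambda):=\sup_{p\in P}\{\Lambda(p,\lambda)-\nu d(p)\},\qquad f:=F+G_\nu,\qquad\ell_k(\lambda):=f(x_k)+g_k^\top(\lambda-x_k).$$

*Bounds on $f$.* Write $\bar p_k:=p_\nu(x_k)$ and $\bar q_k:=q_{x_k}$. By (7), the quantity $\Lambda(p,x_k)-\nu d(p)+\nu D(p\|\bar p_k)$ is constant on $P$, so it equals $G_\nu(x_k)$. Combining this with (3), and writing $h=\lambda-x_k$,

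$$f(\lambda)-\ell_k(\lambda)=\sup_{p\in P}\big\{(p-\bar p_k)^\top\mathsf Wh-\nu D(p\|\bar p_k)\big\}+\max_{q\in\Delta_M}\big\{(\bar q_k-q)^\top h-D(q\|\bar q_k)\big\}.$$

For an upper bound, use $\|\mathsf Wh\|_\infty\le\|h\|_\infty\le\|h\|$ and Pinsker's inequality $D(a\|b)\ge\frac12\|a-b\|_1^2$ [19]. The two terms are then at most $\|h\|^2/(2\nu)$ and $\|h\|^2/2$. For a lower bound, take $p=\bar p_k$ and note that the second term is non-negative. We obtain

$$\ell_k(\lambda)\le F(\lambda)+\Lambda(\bar p_k,\lambda)-\nu d(\bar p_k)\le f(\lambda)\le\ell_k(\lambda)+\tfrac{L_\nu}2\|\lambda-x_k\|^2.\tag{9}$$

In particular $g_k=\nabla f(x_k)$, as in [1].

*Momentum.* This step follows [7]; see also [20]. The point $y_k$ minimizes the last expression in (9) over $Q$. The point $z_k$ minimizes

$$m_k(\lambda):=L_\nu\|\lambda\|^2+\sum_{i=0}^k(i+1)\ell_i(\lambda)$$

over $Q$, so $m_k(\lambda)\ge m_k(z_k)+L_\nu\|\lambda-z_k\|^2$ on $Q$. With $c_0:=\|g_0\|R+\frac14\|g_0\|^2$, we claim that

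$$A_kf(y_k)\le m_k(\lambda)+c_0\qquad\text{for all }\lambda\in Q.\tag{10}$$

For $k=0$ we have $f(y_0)\le\ell_0(x_0)=\ell_0(\lambda)+g_0^\top(x_0-\lambda)\le\ell_0(\lambda)+\|\lambda\|^2+c_0$, which suffices since $L_\nu\ge1$.

For the induction step, compare $y_{k+1}$ with $\frac{k+1}{k+3}y_k+\frac2{k+3}\lambda\in Q$. This point differs from $x_{k+1}$ by $\frac2{k+3}(\lambda-z_k)$. By (9), and by (10) at $z_k$,

$$\begin{aligned}A_{k+1}f(y_{k+1})&\le A_k\ell_{k+1}(y_k)+(k+2)\ell_{k+1}(\lambda)+\tfrac{k+2}{k+3}L_\nu\|\lambda-z_k\|^2\\&\le m_k(z_k)+c_0+(k+2)\ell_{k+1}(\lambda)+L_\nu\|\lambda-z_k\|^2\\&\le m_{k+1}(\lambda)+c_0.\end{aligned}$$

*The test point.* We evaluate (10) at a point determined by the output of the algorithm, so no dual optimizer is needed:

$$\lambda^*:=-\log(\mathsf W^\top\hat p)-\tfrac12\log(\gamma^{-1})\,\mathbf 1.$$

It satisfies $\|\lambda^*\|^2\le\frac M4(\log\gamma^{-1})^2\le R^2/8$, so it lies in $Q$. Adding a multiple of $\mathbf 1$ to $\lambda$ does not change $F(\lambda)+\Lambda(\hat p,\lambda)$. Hence (9) and Lemma II.2 give

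$$\sum_{i=0}^n(i+1)\ell_i(\lambda^*)\le A_n\big[F(\lambda^*)+\Lambda(\hat p,\lambda^*)\big]=A_nI(\hat p).$$

Since $g_0$ is a difference of probability vectors, $\|g_0\|^2\le2$. Also $R\ge2\log e>2\sqrt2$. Therefore

$$\|\lambda^*\|^2+c_0\le\tfrac18R^2+\sqrt2R+\tfrac12\le R^2=2D_1.\tag{11}$$

As $A_n\ge(n+1)^2/2$, inequality (10) now yields, for every $\nu>0$,

$$F(\hat\lambda)+G_\nu(\hat\lambda)-I(\hat p)\le\frac{4D_1(1+1/\nu)}{(n+1)^2}.\tag{12}$$

Finally, $d\le\log N$ gives $G\le G_\nu+\nu D_2$. Inserting the stated $\nu$ proves the upper bound in (2), and the lower bound is Lemma II.2. If $n+1\ge4\sqrt{D_1D_2}/\varepsilon+2\sqrt{D_1/\varepsilon}$, the right side of (2) is $\varepsilon(a+b^2)$ with $a,b\ge0$ and $a+b\le1$, so it is at most $\varepsilon$. ∎

*Note on $D_1$.* The value $D_1=R^2/2$ is the one used in [1, Example II.14]. The formula printed before their theorem can also be read as $\frac12(M\log\gamma^{-1})^2$. The two readings differ only if $M=2$ and $\gamma>1/e$. In that case $\|g_0\|\le\sqrt2(1-\gamma)<0.9$ and $c_0<3$, so the left side of (11) is at most $4(\log\gamma^{-1})^2$. Theorem II.7 thus holds under either reading.

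### 2. Proof of Theorem III.2

The derivation of (12) applies unchanged to densities. Put $\delta:=\varepsilon/\alpha<\frac14$. Then $1+1/\nu\le(\log\delta^{-1}+\frac14)/\delta$, so the right side of (12) is at most $\varepsilon/2$. It remains to show that $G(\lambda)\le G_\nu(\lambda)+\varepsilon/2$ for $\lambda\in Q$.

On $\{q\in\Delta_M:q\ge\gamma\mathbf 1\}$, the gradient of $\lambda^\top q-H(q)$ is $\lambda+\log q$ up to a multiple of $\mathbf 1$. After centering $\log q$, its norm is at most $R+\frac12\sqrt M\log\gamma^{-1}$. Hence $x\mapsto\lambda^\top W(\cdot|x)-H(W(\cdot|x))$ is Lipschitz with constant $LR(\sqrt M+\frac12)\le LMR\le L_f$.

Let $\theta:=\delta\wedge\kappa^{-1}$. For a law $p$ on $\mathbb A$, let $p^\theta$ be the law of $(1-\theta)X+\theta U$, where $X\sim p$ and $U$ is independent and uniform on $\mathbb A$. This operation moves $X$ by at most $\theta\rho$. It produces a density bounded by $1/(\theta\rho)$, so $d(p^\theta)\le\log\theta^{-1}$.

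Fix $p\in P$, and suppose that $p^\theta$ costs at least $S$. The other case is symmetric. Let $a$ be the point mass at a minimizer of $s$, and put $p_t:=(1-t)p+ta$. At $t=\kappa\theta\le1$, the cost of $p_t^\theta$ is at most $S-\kappa\theta\sigma+L_s\theta\rho=S$. So $p_t^\theta\in P$ for some $t\in[0,\kappa\theta]$. For this $t$,

$$\Lambda(p,\lambda)-G_\nu(\lambda)\le\Lambda(p,\lambda)-\Lambda(p_t^\theta,\lambda)+\nu d(p_t^\theta)\le L_f\rho(t+\theta)+\nu\log\theta^{-1}.$$

The first term on the right is at most $\delta T_1$. The second is at most $\delta(1+\log\kappa)\le\delta(1+T_2)$. Their sum is at most $\delta\alpha/2=\varepsilon/2$, and taking the supremum over $p\in P$ finishes the proof. Without a cost constraint, the same argument works with $\theta=\delta$ and $t=0$. ∎

## References

[1] T. Sutter, D. Sutter, P. Mohajerin Esfahani and J. Lygeros, "Efficient approximation of channel capacities," arXiv:1407.7629 (2014). Statement numbers refer to the arXiv version.

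[2] C. E. Shannon, "A mathematical theory of communication," Bell Syst. Tech. J. **27**, 379–423 (1948).

[3] R. E. Blahut, "Computation of channel capacity and rate-distortion functions," IEEE Trans. Inf. Theory **18**, 460–473 (1972).

[4] S. Arimoto, "An algorithm for computing the capacity of arbitrary discrete memoryless channels," IEEE Trans. Inf. Theory **18**, 14–20 (1972).

[5] K. He, J. Saunderson and H. Fawzi, "A Bregman proximal perspective on classical and quantum Blahut-Arimoto algorithms," arXiv:2306.04492.

[6] K. Postek and A. Ben-Tal, "Computing the channel capacity of a communication system affected by uncertain transition probabilities," arXiv:1706.05889.

[7] Yu. Nesterov, "Smooth minimization of non-smooth functions," Math. Program. **103**, 127–152 (2005).

[8] D. Sutter, T. Sutter, P. Mohajerin Esfahani and R. Renner, "Efficient approximation of quantum channel capacities," arXiv:1407.8202.

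[9] M. Frank and P. Wolfe, "An algorithm for quadratic programming," Naval Res. Logist. Quart. **3**, 95–110 (1956).

[10] B. Meister and W. Oettli, "On the capacity of a discrete, constant channel," Information and Control **11**, 341–351 (1967).

[11] J. Huang and S. P. Meyn, "Characterization and computation of optimal distributions for channel coding," IEEE Trans. Inf. Theory **51**, 2336–2351 (2005).

[12] M. Jaggi, "Revisiting Frank-Wolfe: projection-free sparse convex optimization," Proc. ICML (2013).

[13] J. Peña, "Affine invariant convergence rates of the conditional gradient method," arXiv:2112.06727.

[14] R. Zhao and R. M. Freund, "Analysis of the Frank-Wolfe method for convex composite optimization involving a logarithmically-homogeneous barrier," arXiv:2010.08999.

[15] A. Kalai and S. Vempala, "Efficient algorithms for online decision problems," J. Comput. Syst. Sci. **71**, 291–307 (2005).

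[16] J. Abernethy and J.-K. Wang, "On Frank-Wolfe and equilibrium computation," Proc. NeurIPS (2017).

[17] E. Hazan, A. Agarwal and S. Kale, "Logarithmic regret algorithms for online convex optimization," Mach. Learn. **69**, 169–192 (2007).

[18] F. Topsøe, "An information theoretical identity and a problem involving capacity," Studia Sci. Math. Hungar. **2**, 291–292 (1967).

[19] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Lemma 11.6.1.

[20] P. Tseng, "On accelerated proximal gradient methods for convex-concave optimization," manuscript (2008).
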